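\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The interior $C^2$ estimate for $u_{11}u_{22}=1$]{A short proof of the interior $C^2$ estimate for the equation $u_{11}u_{22}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Mooney--Savin interior $C^2$ estimate for $u_{11}u_{22}=1$, using only integration by parts and the weak maximum principle. The proof gives the optimal dependence on $\|u\|_{L^\infty}$. It also leads to a Liouville theorem with the optimal order of growth.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{Equation}
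u_{11}u_{22}=1,\qquad u_{11},\,u_{22}>0,
\end{equation}
in domains of $\mathbb{R}^2$. It is elliptic, but not uniformly so. Unlike solutions of the Monge--Amp\`ere equation, its solutions need only be convex along horizontal and vertical lines.

For the Monge--Amp\`ere equation in the plane, the interior $C^2$ estimate is due to Heinz \cite{H}, and there are now several other proofs \cite{CHO}, \cite{Li}, \cite{HLT}. For (\ref{Equation}), Mooney and Savin \cite[Theorem 1.1]{MS} showed that $\|u\|_{C^2(B_{1/2})}$ is bounded in terms of $\|u\|_{L^\infty(B_1)}$. Their proof, the only earlier one we know of, has three parts. A barrier and a compactness argument for viscosity solutions give strict convexity in the coordinate directions. A Pogorelov-type computation, with a cutoff depending on $x_1$ and $u_2$, then bounds $u_{11}$. Finally, the regularity theory for uniformly elliptic equations bounds $u_{12}$.

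Our purpose is to prove their theorem without any of these three ingredients. We obtain it in the following explicit form. Throughout, $C$ denotes a universal constant that may change from line to line.

\begin{thm}\label{C2Estimate}
Let $u\in C^4(B_1)$ be a solution of (\ref{Equation}), and let $K=\|u\|_{L^\infty(B_1)}$. Then
$$|\log u_{11}|+|u_{12}|\le CK^2\quad\text{in }B_{1/2},\qquad\text{and}\qquad \|u\|_{C^2(B_{1/2})}\le e^{CK^2}.$$
\end{thm}

\noindent The starting point is that $\log u_{11}$ and $u_{12}$ are conjugate solutions of a divergence-form equation whose coefficients are controlled in $L^1$. In the plane, the oscillation of such a solution is bounded by its energy. The key step is an identity, (\ref{Identity}) below, which bounds the energy of a truncation of $\log u_{11}$ \emph{linearly} in the height of the truncation.

The passage from energy to oscillation is a classical idea that goes back to Lebesgue \cite{Le}. For equations with integrable coefficients it appears, essentially in the form we use, in Bella--Sch\"affner \cite[Section 3]{BS}, who refer to \cite{FSS} for a similar argument. The Hessian estimate closest to ours in method is that of Warren and Yuan \cite{WY} for the special Lagrangian equation in the plane. They also combine the maximum principle with an integral bound for the gradient of a logarithmic second-order quantity. Their integral bound comes from a Jacobi inequality, whose role is played here by (\ref{Identity}). We do not rely on results from any of these papers.

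We add two complements, neither of which is needed for Theorem \ref{C2Estimate}. The first says that the bound $e^{CK^2}$ is optimal up to the value of $C$.

\begin{prop}\label{Sharp}
For each $K\ge5$, equation (\ref{Equation}) has a smooth entire solution with $\|u\|_{L^\infty(B_1)}\le K$ and $u_{11}(0)=e^{K^2/25}$.
\end{prop}

The second concerns rigidity. Mooney and Savin proved that entire solutions of quadratic growth are quadratic polynomials, and they found a non-quadratic solution of growth $|x|^2\log|x|$. Our energy bound closes the gap between these two rates.

\begin{thm}\label{Liouville}
There is a universal $\epsilon>0$ such that every solution $u\in C^4(\mathbb{R}^2)$ of (\ref{Equation}) with $|u(x)|\le\epsilon|x|^2\log|x|$ for all large $|x|$ is a quadratic polynomial.
\end{thm}

Section \ref{C2Section} contains the whole proof of Theorem \ref{C2Estimate}. The two complements are proved in Section \ref{EntireSection}, and Section \ref{OpenSection} records two questions.

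\section{Interior $C^2$ Estimate}\label{C2Section}

Let $u$ be as in Theorem \ref{C2Estimate}, with $K<\infty$. Since $\Delta u>0$, integrating against a nonnegative cutoff $\zeta\in C_0^\infty(B_1)$ with $\zeta=1$ on $B_{7/8}$ gives
\begin{equation}\label{L1}
\int_{B_{7/8}}\Delta u\le\int u\,\Delta\zeta\le CK.
\end{equation}
Set
$$\phi=\log u_{11}=-\log u_{22},\qquad \psi=u_{12},\qquad A=\operatorname{diag}(u_{22},\,u_{11}),$$
and write $E(v)=A\nabla v\cdot\nabla v$. Then
\begin{equation}\label{Conjugate}
A\nabla\phi=(-u_{122},\,u_{112})=(-\psi_2,\,\psi_1),\qquad A\nabla\psi=(\phi_2,\,-\phi_1).
\end{equation}
It follows that
\begin{equation}\label{Div}
\dv(A\nabla\phi)=\dv(A\nabla\psi)=0,\qquad E(\phi)=E(\psi).
\end{equation}
In particular, $\phi$ and $\psi$ obey the weak maximum principle: their maxima and minima over $\overline{B_s}$, $s<1$, are attained on $\partial B_s$. (For instance, multiply the equation for $\phi$ by $(\phi-\max_{\partial B_s}\phi)^+$ and integrate by parts.) Also, both eigenvalues of $A$ are at least $1/\Delta u$, so
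\begin{equation}\label{Ellipticity}
|\nabla v|^2\le E(v)\,\Delta u\quad\text{for every } v\in C^1(B_1).
\end{equation}

\begin{lem}\label{Oscillation}
Let $v$ be a smooth nondecreasing function of $\phi$ or of $\psi$. Then for $0<r\le3/4$,
$$\Big(\osc_{B_r}v\Big)^2\le CK\int_{B_{r+1/8}}E(v).$$
\end{lem}

\begin{proof}
For $r<s<r+1/8$, the maximum principle and (\ref{Ellipticity}) give
$$\osc_{B_r}v\le\osc_{\partial B_s}v\le\int_{\partial B_s}|\nabla v|\le\int_{\partial B_s}E(v)^{1/2}(\Delta u)^{1/2}.$$
Integrate in $s$, and apply the Cauchy--Schwarz inequality and (\ref{L1}).
\end{proof}

\begin{lem}\label{Energy}
Let $T:\mathbb{R}\to\mathbb{R}$ be smooth, odd, bounded and nondecreasing. Then
$$\int_{B_{3/4}}T'(\phi)E(\phi)\le CK\sup|T|.$$
\end{lem}

\begin{proof}
For $s>0$ let $H(s)=\int_0^sT(\log t)\,dt$, so that $|H(s)|\le s\sup|T|$. We have $H'(u_{11})=T(\phi)$ and $H'(u_{22})=-T(\phi)$. Hence, by (\ref{Conjugate}),
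$$T(\phi)\,A\nabla\phi=\big(\partial_1[H(u_{22})],\ \partial_2[H(u_{11})]\big).$$
Taking the divergence and using (\ref{Div}), we find
\begin{equation}\label{Identity}
T'(\phi)E(\phi)=\partial_{11}[H(u_{22})]+\partial_{22}[H(u_{11})].
\end{equation}
The left side is nonnegative. Thus, for a nonnegative cutoff $\eta\in C_0^\infty(B_{7/8})$ with $\eta=1$ on $B_{3/4}$,
$$\int_{B_{3/4}}T'(\phi)E(\phi)\le\int\big(H(u_{22})\,\eta_{11}+H(u_{11})\,\eta_{22}\big)\le C\sup|T|\int_{B_{7/8}}\Delta u,$$
and (\ref{L1}) finishes the proof.
\end{proof}

It remains to truncate $\phi$ at the height that we want to estimate.

\begin{proof}[{\bf Proof of Theorem \ref{C2Estimate}}]
Let $M=1+\sup_{B_{5/8}}|\phi|$. Choose a smooth odd function $T$ with
$$T(t)=t\ \text{ for }|t|\le M,\qquad 0\le T'\le1,\qquad |T|\le2M,$$
and let $w=T(\phi)$. Since $E(w)=T'(\phi)^2E(\phi)\le T'(\phi)E(\phi)$, Lemma \ref{Energy} gives
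\begin{equation}\label{EnergyBound}
\int_{B_{3/4}}E(w)\le CKM.
\end{equation}
In $B_{5/8}$ we have $w=\phi$, and so $E(w)=E(\psi)$ there. Applying Lemma \ref{Oscillation} to $w$ with $r=5/8$, and to $\psi$ with $r=1/2$, we get
\begin{equation}\label{OscBound}
\osc_{B_{5/8}}\phi+\osc_{B_{1/2}}\psi\le CKM^{1/2}.
\end{equation}
Now $1+|\phi|\le e^{|\phi|}\le\Delta u$, and by (\ref{L1}) there is a point of $B_{5/8}$ where $\Delta u\le CK$. Therefore $M\le CK+CKM^{1/2}$. Dividing by $M^{1/2}\ge1$, we conclude that
\begin{equation}\label{MBound}
1\le M\le CK^2.
\end{equation}
This is the bound for $\log u_{11}=-\log u_{22}$, and it also shows that $K\le CK^2$.

By (\ref{OscBound}) and (\ref{MBound}), the oscillation of $u_{12}$ in $B_{1/2}$ is at most $CK^2$. The integral of $u_{12}$ over the square $[0,1/4]^2\subset B_{1/2}$ is the alternating sum of the values of $u$ at the corners, so $|u_{12}|\le64K$ somewhere in this square. Hence $|u_{12}|\le CK^2$ in $B_{1/2}$. Lastly, convexity in each variable gives $|u_1|,\,|u_2|\le4K$ in $B_{1/2}$. Together these bounds give $\|u\|_{C^2(B_{1/2})}\le e^{CK^2}$.
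\end{proof}

\begin{rem}
The usual Caccioppoli inequality bounds the energy of $\phi$ by $\int\phi^2\Delta u$. This is quadratic in $\phi$, and is not controlled by (\ref{L1}). The argument above closes because (\ref{Identity}) allows a second integration by parts, so that only the first power of $M$ appears in (\ref{EnergyBound}).
\end{rem}

\section{Entire Solutions}\label{EntireSection}

We begin with the examples, which are rescalings of the entire solution $f(x_1)f(x_2)$ found in \cite[Section 4]{MS}.

\begin{proof}[{\bf Proof of Proposition \ref{Sharp}}]
Let $f$ solve $ff''=1$ with $f(0)=1$ and $f'(0)=0$. Then $f\ge1$ and $0<f''\le1$, so $f$ is defined on all of $\mathbb{R}$. It is even, and satisfies $f(s)\le1+s^2/2$ and $(f')^2=2\log f$. For $s\ge2$ we have $f(s)\le s^2$, and therefore by convexity
\begin{equation}\label{Growth}
f(s)\le1+sf'(s)\le1+2s\sqrt{\log s}\le3s\sqrt{\log s}.
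\end{equation}
Let $\lambda=e^{K^2/25}>2$. The function
$$u(x)=\lambda^{-1}f(\lambda x_1)f(x_2)$$
solves (\ref{Equation}), and $u_{11}(0)=\lambda$. In $B_1$ we have $0<u\le\frac92\sqrt{\log\lambda}\le K$.
\end{proof}

For the Liouville theorem we note that (\ref{EnergyBound}) and (\ref{MBound}) give
\begin{equation}\label{Cubic}
\int_{B_{5/8}}E(\phi)\le CK^3.
\end{equation}
We compare this with a lower bound on the growth of the energy, obtained as in Morrey's treatment of quasiconformal maps \cite{M}.

\begin{proof}[{\bf Proof of Theorem \ref{Liouville}}]
Let $R=2^k$ with $k$ a large integer, and let $D_k=\int_{B_R}E(\phi)$. The function $(4R)^{-2}u(4Rx)$ solves (\ref{Equation}) and is bounded in absolute value by $\epsilon k$ in $B_1$. Applying (\ref{L1}) and (\ref{Cubic}) to it and scaling back, we obtain
\begin{equation}\label{Scaled}
\int_{B_{2R}}\Delta u\le C_0\,\epsilon kR^2,\qquad D_k\le C(\epsilon k)^3,
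\end{equation}
with $C_0$ universal.

Let $R<s<2R$, and let $c$ be a value taken by $\phi$ on $\partial B_s$. By (\ref{Conjugate}), (\ref{Div}) and (\ref{Ellipticity}),
\begin{align*}
D_k\le\int_{B_s}E(\phi)&=\int_{\partial B_s}(\phi-c)\,A\nabla\phi\cdot\nu\\
&\le\int_{\partial B_s}|\nabla\phi|\int_{\partial B_s}|\nabla\psi|
\le\Big(\int_{\partial B_s}E(\phi)^{1/2}(\Delta u)^{1/2}\Big)^2.
\end{align*}
Take square roots, integrate in $s$, and use the Cauchy--Schwarz inequality and (\ref{Scaled}). The result is
$$D_k\le C_0\,\epsilon k\,(D_{k+1}-D_k).$$
With $\epsilon=1/(4C_0)$ this reads $D_{k+1}\ge\frac{k+4}{k}D_k$. Hence the nonnegative sequence
$$\frac{D_k}{k(k+1)(k+2)(k+3)}$$
is eventually nondecreasing. It tends to zero by (\ref{Scaled}), so $D_k=0$ for all large $k$. Thus $E(\phi)=E(\psi)=0$ on $\mathbb{R}^2$, and $D^2u$ is constant.
\end{proof}

\begin{rem}
Some smallness of $\epsilon$ is necessary. By (\ref{Growth}), the solution $u=f(x_1)f(x_2)$ satisfies $0<u\le9|x|^2\log|x|$ for $|x|\ge2$, while $u_{11}=f(x_2)/f(x_1)$ is not constant.
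\end{rem}

\section{Open Problems}\label{OpenSection}

Our argument leaves two quantitative questions unanswered.

\begin{enumerate}
\item Proposition \ref{Sharp} concerns the pure second derivatives only. Can the bound $|u_{12}|\le CK^2$ in Theorem \ref{C2Estimate} be improved to $|u_{12}|\le CK$?
\item What is the threshold value of $\epsilon$ in Theorem \ref{Liouville}? Is it determined by the solution $f(x_1)f(x_2)$?
\end{enumerate}

\end{document}
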